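\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Cyclic ordering of arbitrary matroids up to one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several conjectures ask for a cyclic ordering of a rank-$r$ matroid in which any $r$ consecutive elements form a basis. Extending a conjecture of Gabow, Bérczi, Jánosik and Mátravölgyi proposed that, for every partition of the ground set into bases, there is such an ordering in which the given bases are intervals. They proved this for split matroids. We show that it holds for every matroid up to one element: the bases can be ordered so that any $r-1$ consecutive elements are independent, any $r+1$ consecutive elements are spanning, and at most $r-1$ intervals of length $r$ fail to be bases. This is essentially optimal. The conjecture is false even for strongly base orderable matroids, and $(1-o(1))r$ failures can be unavoidable when the order of the bases is given. The same method proves the exact statement for all matroids built from split matroids by direct sums and truncations. We also prove the conjecture of Kajitani, Ueno and Miyano up to one element, and exactly whenever its density inequalities are strict.
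\end{abstract}

\section{Introduction}
\label{sec:intro}

We write $M=(S,\cB)$ for a matroid with finite ground set $S$ and family of bases $\cB$, and $r_M$ for its rank function. Suppose that $M$ has rank $r$ and that $S$ is partitioned into bases. By repeated basis exchanges, one can list the elements, one basis after the other, so that any $r$ consecutive elements form a basis. This procedure gives no control over how the end of the list fits its beginning, and closing the list into a cycle is an old problem.

In a cyclic ordering of $S$, we call a set of $r$ consecutive elements a {\it window}. The ordering is a {\it cyclic basis ordering} if all its windows are bases. The following conjecture goes back to Gabow~\cite{gabow}; see also Wiedemann~\cite{wiedemann} and Cordovil and Moreira~\cite{cordovil}.

\begin{conj}[Gabow]\label{conj:gabow}
If the ground set of a matroid is the disjoint union of two bases, then there is a cyclic basis ordering in which both of these bases are intervals.
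\end{conj}

Known cases include strongly base orderable matroids, graphic matroids~\cite{cordovil,kum,wiedemann}, matroids of rank at most five~\cite{kotlar}, split matroids~\cite{bs-split} and regular matroids~\cite{bms}. Larson~\cite{larson} recently disproved the related conjecture of White on symmetric exchanges, but notes that his example does not seem to refute Conjecture~\ref{conj:gabow}.

Kajitani, Ueno and Miyano~\cite{kum} proposed a characterization that does not refer to a partition. Its best known case is $w=r$, where the matroids satisfying the condition are called {\it uniformly dense}.

\begin{conj}[Kajitani, Ueno and Miyano]\label{conj:kum}
Let $M=(S,\cB)$ be a matroid on $n$ elements and let $1\le w\le n$. There is a cyclic ordering of $S$ in which any $w$ consecutive elements are independent if and only if $w\cdot|X|\le n\cdot r_M(X)$ for every $X\subseteq S$.
\end{conj}

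Necessity follows by double counting. Van den Heuvel and Thomassé~\cite{ht} proved sufficiency when $\gcd(n,w)=1$. Bonin~\cite{bonin} settled the case of sparse paving matroids, and McGuinness~\cite{mcguinness} that of paving matroids.

Bérczi, Jánosik and Mátravölgyi~\cite{bjm} extended Gabow's conjecture to any number of bases.

\begin{conj}[Bérczi, Jánosik and Mátravölgyi]\label{conj:bjm}
If the ground set of a matroid is partitioned into bases $B_1,\dots,B_k$, then there is a cyclic basis ordering in which every $B_i$ is an interval.
\end{conj}

Their main theorem verifies this for split matroids, a class introduced by Joswig and Schröter~\cite{js}, with the bases appearing in the given order. They point out that the case of strongly base orderable matroids is unresolved.

Our main result makes no assumption on the matroid. A {\it block ordering} for the partition $S=B_1\cup\dots\cup B_k$ is obtained by ordering each basis as $B_i=(b^i_1,\dots,b^i_r)$ and placing $B_1,\dots,B_k$ around a cycle in this order. With $i$ taken modulo $k$, its windows are the sets
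\[
W(i,t)=\{b^i_{t+1},\dots,b^i_r,b^{i+1}_1,\dots,b^{i+1}_t\}\qquad (i\in[k],\ 0\le t\le r).
\]
We call $t$ the {\it offset} of $W(i,t)$. The windows of offset $0$ or $r$ are the given bases. We show that it suffices to give up one window of each remaining offset, and that these windows can be chosen in advance.

\begin{thm}\label{thm:main}
Let $M=(S,\cB)$ be a matroid of rank $r\geq 1$, let $S=B_1\cup\dots\cup B_k$ be a partition into bases, and let $i_1,\dots,i_{r-1}\in[k]$ be arbitrary. Then there is a block ordering such that
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item any $r-1$ consecutive elements are independent, and
\item $W(i,t)$ is a basis whenever $t\in[r-1]$ and $i\ne i_t$.
\end{enumerate}
Such an ordering can be found in polynomial time with an independence oracle.
\end{thm}

\begin{rem}
At most $r-1$ of the $kr$ windows fail to be bases. If $k\ge2$ and we choose $i_t\neq i_{t+1}$ for all $t$, then one of any two consecutive windows is a basis, so any $r+1$ consecutive elements are spanning. For $k=2$ and $i_1=\dots=i_{r-1}=2$, the windows leading from $B_1$ to $B_2$ are bases and the others have rank at least $r-1$. Bérczi and Schwarcz~\cite[Theorem~23]{bs-relax} obtained this last conclusion for pairs of bases with an additional exchange property, which they call (P+). Theorem~\ref{thm:main} removes that hypothesis.
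\end{rem}

One would like to have no exceptional windows at all. This is impossible, and even their number is asymptotically optimal.

\begin{thm}\label{thm:lower}
For every $0<\eps<1$ there is a $k$ such that the following holds for all sufficiently large $r$. Some strongly base orderable matroid of rank $r$ has a partition into $k$ bases for which every block ordering has more than $(1-\eps)r$ windows that are not bases. Moreover, Conjecture~\ref{conj:bjm} is false for strongly base orderable matroids.
\end{thm}

The proof of Theorem~\ref{thm:main} shows that all exceptional windows come from one type of obstruction. By excluding it, we get a short proof of the theorem of~\cite{bjm} and extend it to a larger class, which also contains all laminar matroids (see~\cite{fife}).

\begin{thm}\label{thm:exact}
Let $M$ be obtained from split matroids by any sequence of direct sums and truncations. Then every partition of its ground set into bases has a block ordering in which all windows are bases.
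\end{thm}

Finally, we turn to Conjecture~\ref{conj:kum}. The coprime case of part (a) below is the result of~\cite{ht}, and both parts rely on the weighted theorem of that paper.

\begin{thm}\label{thm:kum}
Let $M=(S,\cB)$ be a matroid on $n\geq 1$ elements, and let $w$ be a positive integer such that $w\cdot|X|\le n\cdot r_M(X)$ for every $X\subseteq S$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item There is a cyclic ordering in which all intervals of length $w-1$, and all but at most $\gcd(n,w)-1$ intervals of length $w$, are independent.
\item If the inequality is strict for every nonempty $X\subseteq S$, then there is a cyclic ordering in which all intervals of length $w$ are independent.
\end{enumerate}
\end{thm}

Section~\ref{sec:prelim} collects the notation and the known results that we use. The four theorems are proved in Sections~\ref{sec:main}--\ref{sec:kum}, and Section~\ref{sec:open} discusses what is left undecided.

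\section{Preliminaries}
\label{sec:prelim}

\paragraph{General notation.} We write $[k]=\{1,\dots,k\}$. Set difference is denoted by $X-Y$, and braces around single elements are omitted in $X-a+b$. The restriction of $M$ to $X$ is $M|X$, and the contraction of $X$ is $M/X$. A family of sets is {\it laminar} if any two of its members are disjoint or nested. Other terminology follows~\cite{oxley}.

\paragraph{Split matroids.} We use the description of Bérczi, Király, Schwarcz, Yamaguchi and Yokoi~\cite{bksyy}. A rank-$r$ matroid on $S$ is an {\it elementary split matroid} if its independent sets are the sets $X$ with $|X|\le r$ and $|X\cap H|\le c(H)$ for all $H\in\cH$, where $\cH$ is a family of {\it hyperedges} with nonnegative integer capacities satisfying
\begin{equation}\label{eq:h}
|H\cap H'|\le c(H)+c(H')-r\quad\text{for distinct $H,H'\in\cH$.}
\end{equation}
This class is closed under truncation, and every split matroid is a direct sum of elementary split matroids. A set $W$ is {\it $H$-tight} if $|W\cap H|=c(H)$. The next lemma, also from~\cite{bksyy}, follows from~\eqref{eq:h} by counting.

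\begin{lem}[Bérczi, Király, Schwarcz, Yamaguchi and Yokoi]\label{lem:tight}
Let $W$ be a set of size $r$ in a rank-$r$ elementary split matroid, and let $H,H'\in\cH$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $W$ is $H$-tight, then $W$ is a basis.
\item Suppose that $W$ is $H$-tight and $H'$-tight. If some element of $W$ lies in neither of $H$ and $H'$, or some element outside $W$ lies in both, then $H=H'$.
\end{enumerate}
\end{lem}

\paragraph{Strongly base orderable matroids.} A matroid is {\it strongly base orderable} if any two bases $A,B$ admit a bijection $\sigma\colon A\to B$ such that $(A-X)\cup\sigma(X)$ and $(B-\sigma(X))\cup X$ are bases for all $X\subseteq A$. It is {\it base orderable} if this is required only for $|X|=1$. In rank three the two notions coincide, since $X$ and $A-X$ yield the same pair of sets. Strongly base orderable matroids are closed under minors, direct sums and induction by directed graphs (see~\cite{bosa}), hence also under matroid union and parallel extension. We need one more result from~\cite{bosa}.

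\begin{lem}[Bonin and Savitsky]\label{lem:k4}
A paving matroid is base orderable if and only if it has no $M(K_4)$-minor.
\end{lem}

\paragraph{Weighted cyclic arrangements.} The following is the main theorem of~\cite{ht}.

\begin{thm}[Van den Heuvel and Thomassé]\label{thm:ht}
Let $M=(S,\cB)$ be a matroid with positive integer weights $\omega$, and let $D$ be a positive integer such that $\omega(X)\le D\cdot r_M(X)$ for all $X\subseteq S$. Then each $e\in S$ can be assigned an arc $\{\psi(e),\dots,\psi(e)+\omega(e)-1\}$ of the cycle $\bZ_D$ so that, for every $x\in\bZ_D$, the elements whose arcs contain $x$ form an independent set.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We first maximize the number of offsets at which all windows are bases. Between two such offsets, the elements are then forced to replace each other along a single cycle. We order them by factoring this cycle into adjacent transpositions, each of which spoils only one window.

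With Theorem~\ref{thm:kum} in mind, we do not assume that the rank divides the size of the ground set. Let $M$ have rank $r$ and $n$ elements, where $0<r<n$. Put $g=\gcd(n,r)$ and $k=n/g$, so $k\ge 2$. For a cyclic ordering $(s_1,\dots,s_n)$, define
\[
b^i_t=s_{(i-1)r+t},\qquad G_i=\{b^i_1,\dots,b^i_g\},\qquad W(i,t)=\{s_{(i-1)r+t+1},\dots,s_{ir+t}\}\qquad(0\le t\le g).
\]
Since $n$ divides $kr$, the index $i$ may be read modulo $k$. Since $r/g$ and $k$ are coprime, the {\it groups} $G_1,\dots,G_k$ partition $S$, and the sets $W(i,t)$ with $0\le t<g$ are exactly the $n$ windows. Note that $W(i,t)=W(i,t-1)-b^i_t+b^{i+1}_t$. For a block ordering we have $g=r$ and $G_i=B_i$, and the notation agrees with that of the introduction.

An offset $t$ is {\it good} if $W(i,t)$ is a basis for every $i$. Suppose that we are given an ordering in which $0$, and hence $g$, is good. Among the orderings obtained from it by permuting elements within groups, we call those with the largest number of good offsets {\it optimal}.

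Two consecutive good offsets $p<q$ determine a {\it column} $C=(C_1,\dots,C_k)$ of {\it width} $q-p$, where $C_i=\{b^i_{p+1},\dots,b^i_q\}$. We put
\[
K_i=W(i,p)-C_i=W(i,q)-C_{i+1}.
\]
As $r+g\le n$, the sets $C_i$ and $C_{i+1}$ are disjoint bases of $M/K_i$. Permuting the elements within the sets $C_i$ affects only windows whose offset lies strictly between $p$ and $q$.

The next lemma describes the obstruction. Its proof is the shortest cycle argument familiar from matroid intersection; see~\cite{cvz} for a related decomposition of exchanges between common independent sets.

\begin{lem}\label{lem:column}
Let $C$ be a column of an optimal ordering. Then there are bijections $\varphi_i\colon C_i\to C_{i+1}$ such that $a$ and $\varphi_i(a)$ are parallel in $M/K_i$ for every $i\in[k]$ and $a\in C_i$, and the permutation $\varphi_k\circ\dots\circ\varphi_1$ of $C_1$ is a single cycle.
\end{lem}
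\begin{proof}
Define a digraph on $C_1\cup\dots\cup C_k$ with an arc from $a\in C_i$ to $b\in C_{i+1}$ whenever $W(i,p)-a+b$ is a basis. By the exchange axiom for $W(i,p)$ and $W(i,q)$, every vertex has an outgoing arc. Take a shortest directed cycle, and let $X_i$ be the set of its vertices in $C_i$. Its arcs define bijections $\varphi_i\colon X_i\to X_{i+1}$ whose composition is a single cycle on $X_1$.

A shortest directed cycle has no chords. Hence, for $a\in X_i$, the fundamental circuit of $\varphi_i(a)$ with respect to $W(i,p)$ meets $X_i$ exactly in $a$. In other words, $a$ and $\varphi_i(a)$ are parallel in $M/(W(i,p)-X_i)$. It follows that $(W(i,p)-X_i)\cup X_{i+1}$ is a basis for every $i$.

If $X_1\ne C_1$, then moving $X_i$ to the front of $C_i$ for every $i$ creates the new good offset $p+|X_1|$ and keeps the old ones. This contradicts optimality, so $X_i=C_i$ for all $i$.
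\end{proof}

\begin{lem}\label{lem:order}
Suppose that the offset $0$ is good, and let $i_1,\dots,i_{g-1}\in[k]$. Then the elements within the groups can be permuted so that any $r-1$ consecutive elements are independent, and $W(i,t)$ is a basis whenever $t\in[g-1]$ and $i\ne i_t$.
\end{lem}
\begin{proof}
Start from an optimal ordering. The columns can be treated independently, so fix a column $C$ between the offsets $p$ and $p+h$, and take the bijections of Lemma~\ref{lem:column}.

For each $i\in[k]$, define a permutation $\pi_i$ of $[h]$ as follows. Divide $[h]$ into intervals by putting $u$ and $u+1$ in the same interval exactly when $i_{p+u}=i$. On each interval $\{\alpha,\dots,\beta\}$, let $\pi_i(\alpha)=\beta$ and $\pi_i(v)=v-1$ for $\alpha<v\le\beta$. Then
\begin{equation}\label{eq:pi}
\pi_i(v)\ge v-1\ \text{ for all $v\in[h]$},\qquad\text{and}\qquad \pi_i([u])=[u]\ \text{ if $u\in[h-1]$ and $i_{p+u}\ne i$}.
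\end{equation}
Moreover, $\pi_i$ is a product of the transpositions $(u\ \,u+1)$ with $i_{p+u}=i$, each used once. Thus $\pi=\pi_k\circ\dots\circ\pi_1$ is a product of all $h-1$ adjacent transpositions in some order. These transpositions are the edges of a path, so each factor merges two different cycles of the preceding partial product. Therefore $\pi$ is a single cycle.

As $\varphi=\varphi_k\circ\dots\circ\varphi_1$ is also a single cycle, there is a bijection $\gamma_1\colon[h]\to C_1$ with $\varphi\circ \gamma_1=\gamma_1\circ\pi$. Define $\gamma_{i+1}=\varphi_i\circ \gamma_i\circ\pi_i^{-1}$ for $i\in[k]$. Then $\gamma_{k+1}=\gamma_1$, so for every $i$ modulo $k$ the elements $\gamma_i(v)$ and $\gamma_{i+1}(\pi_i(v))$ are parallel in $M/K_i$. Order $C_i$ as $(\gamma_i(1),\dots,\gamma_i(h))$.

For $u\in[h]$, we now have
\[
W(i,p+u)=K_i\cup\{\gamma_i(v)\mid v>u\}\cup\{\gamma_{i+1}(v)\mid v\le u\}.
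\]
In $M/K_i$, replace each $\gamma_i(v)$ by the parallel element $\gamma_{i+1}(\pi_i(v))$ of the basis $C_{i+1}$. If $u<h$ and $i_{p+u}\ne i$, then $\pi_i(v)>u$ for all $v>u$ by~\eqref{eq:pi}. No element is repeated, so the window is a basis. In every case $\pi_i(v)\ge u$ for all $v>u$, so the window without its last element $\gamma_{i+1}(u)$ is independent. Every interval of length $r-1$ arises in this way from some column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is trivial. For $k\geq 2$, apply Lemma~\ref{lem:order} to an arbitrary block ordering. For the algorithmic statement, note that the proof of Lemma~\ref{lem:order} uses only the conclusion of Lemma~\ref{lem:column}. For a column of any block ordering, a shortest cycle computation either establishes this conclusion or creates a new good offset. The latter can happen at most $r-1$ times.
\end{proof}

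\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

We construct a closed sequence of bases in a matroid of rank three that forbids one ordering of its first basis. We then attach many copies of it to a common basis, so that the copies cannot help each other and the forbidden ordering cannot be avoided.

Let $N$ be the simple rank-$3$ matroid on $\{z,x_1,x_2,x_3,y_0,y_1,y_2,y_3\}$ whose lines with more than two points are
\[
\{z,x_1,x_2,x_3\},\quad\{y_0,x_1,y_1\},\quad\{y_1,x_2,y_2\},\quad\{y_2,x_3,y_3\},\quad\{y_3,z,y_0\}.
\]
The second and fourth lines are disjoint, and so are the third and fifth. Hence no four of these lines meet pairwise, and $N$ has no $M(K_4)$-minor. By Lemma~\ref{lem:k4}, $N$ is base orderable, and thus strongly base orderable. Consider its bases
\begin{align*}
A_0&=\{x_3,y_3,y_0\},& A_1&=\{x_1,z,y_0\},& A_2&=\{x_1,z,y_1\},& A_3&=\{x_2,z,y_1\},\\
A_4&=\{x_2,z,y_2\},& A_5&=\{x_3,z,y_2\},& A_6&=\{x_3,z,y_3\},& A_7&=A_0.
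\end{align*}
We say that an ordered basis $(f_1,f_2,f_3)$ {\it can follow} $(e_1,e_2,e_3)$ if $\{e_2,e_3,f_1\}$ and $\{e_3,f_1,f_2\}$ are bases. In particular, each of these sets must have three distinct elements.

\begin{lem}\label{lem:gadget}
The bases $A_0,\dots,A_7$ cannot be ordered so that $A_u$ can follow $A_{u-1}$ for all $u\in[7]$, and both $A_0$ and $A_7$ are ordered as $(x_3,y_3,y_0)$.
\end{lem}
\begin{proof}
Suppose that they can. Each of $A_1,\dots,A_6$ consists of $z$, an $x$-element and a $y$-element. We show by induction that each of them is either ordered as $(x,z,y)$ or starts with its $y$-element. In each step, $(e_1,e_2,e_3)$ and $(f_1,f_2,f_3)$ denote the orderings of the previous and the current basis.

For $A_1$, the element $f_1$ is not on the line $\{y_3,z,y_0\}$ and $f_2\ne y_0$, so the ordering is $(x_1,z,y_0)$. Now consider one of $A_2,\dots,A_6$. If $e_1$ is a $y$-element, then $f_1$ is not on the line $\{z,x_1,x_2,x_3\}$, so $f_1$ is a $y$-element. Otherwise, there are two cases. If $(x_j,z,y_j)$ is followed by $\{x_{j+1},z,y_j\}$, then $f_1\notin\{z,y_j\}$ and $f_2\ne y_j$, which forces the ordering $(x_{j+1},z,y_j)$. If $(x_j,z,y_{j-1})$ is followed by $\{x_j,z,y_j\}$, then $f_1\ne z$ and $\{f_1,f_2\}\ne\{x_j,y_j\}$. Thus $f_2=z$, and both such orderings have the claimed form.

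Finally, let $(e_1,e_2,e_3)$ be the ordering of $A_6$. By the above, $x_3\in\{e_2,e_3\}$ or $e_3=y_3$. In neither case can $(x_3,y_3,y_0)$ follow it.
\end{proof}

The copies of $N$ will be placed on the triples given by the next lemma. Its proof is a standard deletion argument, in the spirit of the ordering theorem of Nešetřil and Rödl~\cite{nr}. The {\it incidence graph} of a family of triples is the bipartite graph joining each triple to its elements.

\begin{lem}\label{lem:triples}
For every $\delta>0$ there is a $d$ such that, for every $\ell$ and all sufficiently large $r$, an $r$-element set $V$ carries a family $\cT$ of ordered triples of distinct elements with the following properties.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $\cT$ can be partitioned into families $\cT_1,\dots,\cT_d$, each consisting of pairwise disjoint triples.
\item The incidence graph of $\cT$ has no cycle of length at most $\ell$.
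\item If $X_1,X_2,X_3\subseteq V$ are disjoint sets of size at least $\delta r$, then $\cT$ has a member in $X_1\times X_2\times X_3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda=\lceil16/\delta^3\rceil$ and $d=9\lambda^2$. Choose $\lambda r$ triples from $V^3$ independently and uniformly at random. For fixed sets as in (c), the number of chosen triples in $X_1\times X_2\times X_3$ is binomial with mean at least $16r$. By Chernoff's bound, it is less than $8r$ with probability at most $e^{-2r}$. There are at most $4^r$ choices of the sets, so with probability tending to one all these numbers are at least $8r$.

Delete every triple that meets at least $d$ others, every triple with a repeated entry, and one triple from each cycle of length at most $\ell$. A triple meets at most $9\lambda$ others in expectation, so by Markov's inequality the expected number of deletions of the first kind is at most $\lambda r\cdot9\lambda/d=r$. For the second kind it is at most $3\lambda$. The expected number of cycles of length $2j$ is at most $(\lambda r)^jr^j(6/r^2)^j=(6\lambda)^j$. For large $r$, we thus expect at most $2r$ deletions, and with probability at least $1/2$ there are at most $4r$.

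Hence some outcome satisfies (b) and (c) after the deletions. Each remaining triple meets fewer than $d$ others, so a greedy coloring gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:triples} with $\delta=\eps/7$ and $\ell=\lceil4d/\eps\rceil$, and set $k=7d$. For each $T=(v,v',v'')\in\cT$, take a new copy $N_T$ of $N$, with ground set $E_T$, in which $(x_3,y_3,y_0)$ are renamed $(v_T,v'_T,v''_T)$. Let $R=\{v_T\mid v\in T\in\cT\}$. Let $P$ be the partition matroid on $V\cup R$ whose bases contain one element of $\{v\}\cup\{v_T\mid T\ni v\}$ for each $v\in V$. Denoting matroid union by $\vee$, define
\[
M_0=\Bigl(P\vee\bigoplus_{T\in\cT}N_T\Bigr)\Big/R.
\]
This matroid is strongly base orderable. Since $V$ is a basis of $P$ and $R$ is a basis of $\bigoplus N_T$, a set $I$ is a basis of $M_0$ if and only if $I\cup R$ is the disjoint union of a basis of $P$ and a basis of each $N_T$. In particular, $M_0$ has rank $r$. Let $N'_T$ be the copy of $N$ on $E'_T=(E_T-R)\cup T$ obtained from $N_T$ by renaming each $v_T$ as $v$.

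\begin{cl}\label{cl:sum}
For $j\in[d]$, the restriction of $M_0$ to $V\cup\bigcup_{T\in\cT_j}E'_T$ is the direct sum of the matroids $N'_T$ for $T\in\cT_j$ and of one coloop for each element of $V$ not covered by $\cT_j$.
\end{cl}
\begin{proof}
Let $I$ be a subset of this set, and consider a decomposition of $I\cup R$ as above. For $T\notin\cT_j$, the basis of $N_T$ must be $E_T\cap R$. The basis of $P$ must therefore consist of $I\cap V$ and, for each $v\in V-I$, the element $v_T$ with $v\in T\in\cT_j$. This is possible exactly when $I$ contains all elements of $V$ not covered by $\cT_j$. For $T\in\cT_j$, the set left for $N_T$ is then $(I\cap E_T)\cup\{v_T\mid v\in I\cap T\}$. It is a basis if and only if $I\cap E'_T$ is a basis of $N'_T$.
\end{proof}

For $j\in[d]$ and $0\le u\le6$, let $B_{7(j-1)+u+1}$ consist of the copy of $A_u$ in each $N'_T$ with $T\in\cT_j$, together with the elements of $V$ not covered by $\cT_j$. These are bases of $M_0$, and those with $u=0$ equal $V$. Make them disjoint by using parallel copies, and let $M$ be the resulting strongly base orderable matroid on $B_1\cup\dots\cup B_k$. We refer to copies by their original names. We call the eight bases $B_{7(j-1)+1},\dots,B_{7j+1}$ {\it round $j$}. Each round starts and ends with a copy of $V$.

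Consider any block ordering, and suppose that it has at least $\eps r$ columns. Call a column {\it narrow} if its width is at most $2/\eps$. The widths sum to $r$, so at least $\eps r/2$ columns are narrow. For a column $C$, let $V_j(C)=C_{7(j-1)+1}\subseteq V$, where $j$ is taken modulo $d$.

By Claim~\ref{cl:sum}, a window within round $j$ that is a basis contains exactly three elements of each summand $N'_T$, and exactly one copy of each coloop. Comparing the bases $K_i\cup C_i$ and $K_i\cup C_{i+1}$, we see that
\begin{equation}\label{eq:count}
\text{the number of elements of $C_i$ in each summand is constant throughout a round.}
\end{equation}

\begin{cl}\label{cl:fixed}
If $C$ is narrow, then $V_j(C)$ does not depend on $j$.
\end{cl}
\begin{proof}
Consider the subgraph of the incidence graph formed by the edges $vT$ such that $T\in\cT_j$ and $v$ belongs to exactly one of $V_j(C)$ and $V_{j+1}(C)$. By~\eqref{eq:count}, every triple has even degree. Also by~\eqref{eq:count}, the two sets agree on the elements not covered by $\cT_j$. Thus the degree of $v\in V$ is the number of times that $v$ enters or leaves the cyclic sequence $V_1(C),\dots,V_d(C)$, which is even. The subgraph has at most $4d/\eps\le\ell$ edges, so it contains no cycle. A forest in which all degrees are even has no edges.
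\end{proof}

Choose one element of $V_1(C)$ from each narrow column $C$, and list these elements in the order of their columns. For large $r$, the list can be cut into three consecutive parts $X_1,X_2,X_3$ of size at least $\delta r$. Let $T=(v,v',v'')\in\cT_j$ be a triple in $X_1\times X_2\times X_3$, and let $C,C',C''$ be the corresponding columns.

By~\eqref{eq:count}, every basis of round $j$ has exactly one element of $N'_T$ in each of these three columns. This defines orderings of $A_0,\dots,A_7$. The windows at the good offsets that end $C$ and $C'$ are bases, so each of these orderings can follow the previous one. By Claim~\ref{cl:fixed}, the first and the last ordering are both $(v,v',v'')$, contradicting Lemma~\ref{lem:gadget}. Hence every block ordering has fewer than $\eps r$ columns. More than $(1-\eps)r$ of the offsets $0,\dots,r-1$ are therefore not good, which proves the first statement.

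Conjecture~\ref{conj:bjm} allows the bases to appear in any order. To exclude all orders at once, take a copy $M^\tau$ of $M$, with bases $B^\tau_1,\dots,B^\tau_k$, for every permutation $\tau$ of $[k]$. The direct sum of these copies is strongly base orderable, and it is partitioned into the bases $B'_i=\bigcup_\tau B^\tau_{\tau^{-1}(i)}$. Suppose that it has a cyclic basis ordering in which these bases are intervals, appearing in the order $B'_{\tau(1)},\dots,B'_{\tau(k)}$. This induces a block ordering of $M^\tau$. The window of the direct sum that starts at an element $e$ of $M^\tau$ meets $M^\tau$ in a basis. This basis has $r$ elements, so it is the window of the induced ordering that starts at $e$. Thus all windows of the induced ordering are bases, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}
\label{sec:exact}

We may assume that $k\ge2$. A block ordering is a cyclic basis ordering exactly when all its columns have width one.

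We begin with an observation that will be used twice. Suppose that the independent sets of $M$ are defined by constraints of the form $|X\cap F|\le c(F)$. Let $C$ be a column of an optimal block ordering, between the offsets $p$ and $q$, and let $a\in C_i$. By Lemma~\ref{lem:column}, the set $K_i+a+\varphi_i(a)$ violates the constraint of some set $F(a)$. Since $K_i\cup C_i$ and $K_i\cup C_{i+1}$ satisfy this constraint,
\begin{equation}\label{eq:f}
F(a)\cap(C_i\cup C_{i+1})=\{a,\varphi_i(a)\}\qquad\text{and}\qquad |W(i,p)\cap F(a)|=|W(i,q)\cap F(a)|=c(F(a)).
\end{equation}

The next lemma gives the elementary split case, which is due to Bérczi, Jánosik and Mátravölgyi~\cite{bjm}. The idea of swapping two elements of one basis while preserving tightness is taken from their proof.

\begin{lem}\label{lem:split}
In an optimal block ordering of an elementary split matroid, every column has width one.
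\end{lem}
\begin{proof}
Suppose that the column $C$ between $p$ and $q$ has width at least two. Then $F(a)\neq S$, so the sets $F(a)$ are hyperedges. For distinct $a,a'\in C_i$, Lemma~\ref{lem:tight}(b) gives $C_i\subseteq F(a)\cup F(a')$, so the width is exactly two. Let $\cP_i$ be the pair of hyperedges $F(a)$ with $a\in C_i$. Assume that $q<r$, and let $D$ be the next column, between $q$ and $q'$.

\begin{cl}\label{cl:one}
For every $i$, each $e\in D_i$ lies in exactly one member of $\cP_{i-1}$ and in exactly one member of $\cP_i$.
\end{cl}
\begin{proof}
We have $e\notin W(i-1,q)$ and $e\in W(i,q)$. By Lemma~\ref{lem:tight}(b), $e$ lies in at most one member of $\cP_{i-1}$ and in at least one member of $\cP_i$.

Swapping $e$ with an element $b\in C_i$ changes only two windows of good offset, which become
\[
W'=W(i-1,q)-b+e\qquad\text{and}\qquad W''=W(i,q)-e+b.
\]
If both are bases, then the new ordering is optimal and has the same good offsets. In that case~\eqref{eq:f} applies to the new column between $p$ and $q$, in which $C_i$ is replaced by $C_i-b+e$.

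Suppose that $e$ lies in no member of $\cP_{i-1}$. Choose $b\in C_i$ with $e\in F(b)$. Then $W''$ is $F(b)$-tight, and $W'$ is tight for the member of $\cP_{i-1}$ that misses $b$, so both are bases. The new column yields a hyperedge $H$ such that $e\in H$, the window $W(i-1,p)$ is $H$-tight, and $H$ misses an element of $C_{i-1}$. By Lemma~\ref{lem:tight}(b), $H\in\cP_{i-1}$, a contradiction.

Now suppose that $e$ lies in both members of $\cP_i$. Choose $b\in C_i$ in the member of $\cP_{i-1}$ that contains $e$. Then $W'$ is tight for this member and $W''$ is $F(b)$-tight, so both are bases. The new column yields a hyperedge $H$ such that $e\notin H$, the window $W(i,p)$ is $H$-tight, and $H$ contains an element of $C_{i+1}$. By Lemma~\ref{lem:tight}(b), $H\in\cP_i$, again a contradiction.
\end{proof}

As $W(i,q')=(W(i,q)-D_i)\cup D_{i+1}$ is a basis, we have $|D_{i+1}\cap H|\le|D_i\cap H|$ for both $H\in\cP_i$. By Claim~\ref{cl:one}, the two left-hand sides have the same sum as the two right-hand sides, so equality holds. Hence both $(W(i,p)-D_i)\cup D_{i+1}$ and $W(i,q')$ are tight for both members of $\cP_i$. Therefore, moving $D_i$ in front of $C_i$ for every $i$ gives another optimal ordering. In it, $C$ is again a column and satisfies~\eqref{eq:f} with the same hyperedges, and thus with the same bijections.

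Repeating this step until $C$ is the last column, we find that $W(i,r)=B_{i+1}$ is tight for both members of $\cP_i$. The same argument for the reversed cyclic ordering shows that $B_i$ is tight for both members of $\cP_i$.

For $a\in C_i$, the basis $B_{i+1}$ is now tight for $F(a)$ and for $F(\varphi_i(a))$, and both hyperedges miss the element of $C_{i+1}-\varphi_i(a)$. So $F(a)=F(\varphi_i(a))$ by Lemma~\ref{lem:tight}(b). Since $\varphi_k\circ\dots\circ\varphi_1$ interchanges the two elements of $C_1$, they have the same hyperedge. This contradicts~\eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The construction of $M$ gives the following description. There is a partition $S=S_1\cup\dots\cup S_m$, an elementary split matroid $M_j$ of rank $r_j$ on each $S_j$, and a laminar family $\cL$ of unions of the parts, with capacities $c$. The family $\cL$ contains each $S_j$, and $c(S_j)\le r_j$. A set $X$ is independent if and only if $|X\cap F|\le c(F)$ for every member $F$ of $\cL$ and every hyperedge $F$ of the matroids $M_j$. We prove the theorem for all matroids with such a description, by induction on $m$. If $m=1$, then $M$ is a truncation of $M_1$, and Lemma~\ref{lem:split} applies.

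Let $m\ge2$, and suppose that an optimal block ordering has a column $C$ of width at least two, between $p$ and $q$. For each element $a$ of the column, let $L(a)$ be the smallest member of $\cL$ containing $F(a)$. Choose $a_0$ so that $L=L(a_0)$ is maximal among these sets. If $a\in C_i\cap L$, then $L(a)\subseteq L$ by laminarity, and so $\varphi_i(a)\in L$. By Lemma~\ref{lem:column}, the bijections lead from $a_0$ to every element of the column. Hence $L$ contains the whole column and all the sets $F(a)$.

By~\eqref{eq:f}, no $F(a)$ contains the whole column, so $F(a)\subsetneq L$ for every $a$. In particular $F(a_0)\notin\cL$, so $F(a_0)$ is a hyperedge and $L=S_j$ for some $j$. Consequently, every $F(a)$ is a hyperedge of $M_j$. For distinct $a,a'\in C_i$, we get from~\eqref{eq:f} and~\eqref{eq:h} that
\[
|W(i,p)\cap S_j|\ge c(F(a))+c(F(a'))-|F(a)\cap F(a')|\ge r_j.
\]
The windows $W(1,p),\dots,W(k,p)$ partition $S$, so $|S_j|\ge kr_j$. Thus each $B_i\cap S_j$ has $r_j$ elements and is a basis of $M|S_j=M_j$, and each $B_i-S_j$ is a basis of $M/S_j$.

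The matroid $M/S_j$ has a description with $m-1$ parts: discard $S_j$ and $M_j$, and replace every member $L'\supsetneq S_j$ of $\cL$ by $L'-S_j$ with capacity $c(L')-r_j$. By induction, both $M|S_j$ and $M/S_j$ have block orderings in which all windows are bases. In each $B_i$, list $B_i\cap S_j$ first and $B_i-S_j$ second, following these two orderings. Every window is then the union of a basis of $M|S_j$ and a basis of $M/S_j$, and hence a basis of $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kum}}
\label{sec:kum}

\begin{proof}[Proof of Theorem~\ref{thm:kum}]
(a) Taking $X=S$ gives $w\le r_M(S)$. Truncation to rank $w$ preserves the hypothesis, so we may assume that $M$ has rank $w$. The case $w=n$ is trivial. Otherwise, put $g=\gcd(n,w)$ and apply Theorem~\ref{thm:ht} with $D=n/g$ and all weights equal to $w/g$. The union of any $w/g$ consecutive classes $\psi^{-1}(x)$ is independent. These unions have average size $w$, so all of them are bases. Comparing two consecutive unions gives $|\psi^{-1}(x)|=|\psi^{-1}(x+w/g)|$. As $w/g$ and $D$ are coprime, all classes have size $g$. Listing the classes in order gives a cyclic ordering in which the offset $0$ is good, and Lemma~\ref{lem:order} completes the proof.

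(b) Now $w<r_M(S)\le n$. Add a coloop $z$ to $M$, and let $M'$ be the truncation of the resulting matroid to rank $w+1$. Set
\[
D=n(n+1),\qquad\omega(e)=w(n+1)+1\ \text{ for $e\in S$},\qquad\omega(z)=D-n.
\]
All weights are positive and less than $D$, and their sum is $(w+1)D$. For nonempty $X\subseteq S$, strictness gives
\[
\omega(X)=(n+1)w|X|+|X|\le(n+1)(n\cdot r_M(X)-1)+n<D\cdot r_M(X).
\]
Thus $\omega(X)\le D\cdot r_{M'}(X)$ for every $X\subseteq S+z$, and Theorem~\ref{thm:ht} applies to $M'$.

Every point of $\bZ_D$ lies in at most $w+1$ arcs, and hence in exactly $w+1$. So the number of arcs starting at a point equals the number of arcs ending just before it. Consequently, there is a permutation $\sigma$ of $S+z$ with $\psi(\sigma(e))=\psi(e)+\omega(e)$ for all $e$. The weight of each cycle of $\sigma$ is divisible by $D$, and hence by $n+1$. On the other hand, every nonempty $X\subseteq S$ has $\omega(X)\equiv|X|\not\equiv0\pmod{n+1}$. Therefore every cycle contains $z$, that is, $\sigma$ is a single cycle. It follows that the points $\psi(e)$ with $e\in S$ have $n$ consecutive residues modulo $n+1$, so they are distinct.

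Order $S$ cyclically according to $\psi$. For $e\in S$, the point $\psi(e)$ lies in the arcs of at least $w$ elements of $S$. The arcs of the elements of $S$ have the same length, so those containing $\psi(e)$ include the arcs of $e$ and its $w-1$ predecessors. These $w$ elements are independent in $M'$, and hence in $M$.
\end{proof}

\section{Further remarks and open problems}
\label{sec:open}

\subsection{Comments on Conjecture~\ref{conj:gabow}}

Our results do not decide Gabow's conjecture. For $k=2$, Theorem~\ref{thm:main} lets us choose, for each offset, which of the two complementary windows is a basis, while the other has rank at least $r-1$. The conjecture asks for both to be bases. The construction of Section~\ref{sec:lower} needs many rounds, so it says nothing about two bases. It would be interesting to know whether, for each fixed $k$, some block ordering always has a number of good offsets that is linear in $r$. By the proof of Theorem~\ref{thm:lower}, the proportion cannot be bounded away from zero uniformly in $k$.

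\subsection{Comments on Conjecture~\ref{conj:kum}}

For a loopless matroid on $n$ elements, let $\mu$ be the minimum of $n\cdot r_M(X)/|X|$ over all nonempty $X\subseteq S$. Let $w^*$ be the largest $w$ such that, in some cyclic ordering, all intervals of length $w$ are independent. Theorem~\ref{thm:kum}(b) and the necessity of the density condition give
\[
\lceil\mu\rceil-1\le w^*\le\lfloor\mu\rfloor.
\]
This determines $w^*$ unless $\mu$ is an integer. We do not settle the integer case, which includes all uniformly dense matroids. In particular, Theorem~\ref{thm:lower} depends on the partition being prescribed, and it does not rule out that every matroid that decomposes into bases has some cyclic basis ordering.

\end{document}
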